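# Scattering of Any Number of Photons by Two Atomic Chains in a Waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two two-level atoms in a waveguide, each the first member of a chain of $N$ exchange-coupled atoms. Within the Markov approximation, we obtain the scattering matrix of a chain for any number $n$ of photons as a single determinant. With explicit, time-independent couplings, the system transmits pulses with odd $n$ and reflects pulses with even $n$. It preserves their shape, with an infidelity $O(n^2/N)$. At fixed $n$, the least infidelity over all such chains, and all input and output pulses that do not overlap in time, is asymptotically $2n(n-1)/(\pi^2N)$. Adding a dipole shift yields a Kerr gate of any angle and a passive photon-number sorter.

## I. Introduction and summary

Atoms coupled to a waveguide can make traveling photons interact, but the interaction normally entangles their frequencies and spoils the pulse shape [1]. This is the main obstacle to passive phase gates, and to the related task of sorting pulses by photon number [2].

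Konyk and Gea-Banacloche [3] solved the scattering of one and two photons by two directly interacting atoms. They found a working point at which a single photon of any shape is transmitted, and two identical counterpropagating photons interact but still leave in opposite directions. At the same point the atoms discriminate between one- and two-photon pulses, with a best reported success probability of about 0.593.

The two-photon problem is now well developed. Arrays of emitters give conditional phase gates [4–6] and a self-Kerr effect for at most two photons [7]. One and two photons can be sorted almost perfectly into different temporal modes [8], into different ports by active modulation [9], or into opposite directions by four atomic pairs [10]. A single-emitter sorter has been demonstrated [11]. For larger photon numbers, parity and number can be obtained by preparing and measuring auxiliary atomic states [12], and chiral arrays separate the bound-state components of a pulse in time [13]. We know of no earlier passive device that sends pulses of arbitrary photon number to different ports, undistorted, with a proven error.

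Here we construct one by attaching a chain of atoms to each of the two atoms of Ref. [3]. The model remains exactly solvable for every $n$ and $N$. With suitable couplings it transmits odd and reflects even photon numbers, and its fidelity $F_n$ tends to one whenever $n^2/N\to0$. We also prove a converse. For exchange-coupled chains whose output pulse begins after the input has ended, $N$ must grow as $n^2$, and at fixed $n\ge2$

$$\inf_{\text{chains, pulses}}(1-F_n)=\frac{2n(n-1)}{\pi^2N}+o(1/N).\tag{1}$$

For two photons alone, several of the schemes above need fewer atoms. The advance is that one fixed device handles all photon numbers, and their superpositions, at once.

The underlying mechanism is fermionic exchange in a spin chain, which is known to produce a sign $(-1)^{n(n-1)/2}$ in mirror inversion [14]. Gorshkov *et al.* [15] used it in a two-photon gate, with control fields to store and retrieve the photons and a switched exchange coupling. Our chain is undriven and permanently open to the waveguide, and the photons may all occupy the same mode. The cost of converting such photons into fermions is what gives Eq. (1).

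Section II treats one photon and constructs the chain. Section III gives the general solution, the error bounds and the applications. Section IV contains our conclusions, and the Appendix contains the longer estimates.

## II. One photon, two chains

### A. Setup and notation

We set $\hbar=1$ and measure frequencies $\omega$ from the carrier, whose wavenumber is $k_F$. Two atoms, which we call the heads, sit at $z=\mp a/2$. Each couples with strength $g$ to the right- and left-moving fields $\hat a(t)$ and $\hat b(t)$, where $[\hat a(t),\hat a^\dagger(t')]=\delta(t-t')$ and likewise for $\hat b$. As in Ref. [3], we neglect losses and take all rates and bandwidths to be small compared with $c/a$ (the Markov approximation).

The waveguide then adds $-ig^2e^{ik_Fa}$ to the direct exchange coupling $\Delta$ between the heads. We use the working point of Ref. [3], namely $k_Fa=3\pi/2$ and $\Delta=g^2$, with no dipole shift between the heads. The two couplings cancel. Up to constant phases, the heads interact with the two independent fields

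$$\hat u_\pm=(\hat a\pm i\hat b)/\sqrt2,\tag{2}$$

one each, with decay rate $\gamma=2g^2$.

We attach to each head $N-1$ further two-level atoms that do not couple to the waveguide. Each chain interacts with its own field $\hat u$ through $\sqrt\gamma\,(\sigma_1^+\hat u+\hat u^\dagger\sigma_1^-)$, and has the Hamiltonian

$$H_A=\sum_{j,k=1}^Nh_{jk}\sigma_j^+\sigma_k^-+\beta\sum_{j<k}\sigma_j^+\sigma_j^-\sigma_k^+\sigma_k^-.\tag{3}$$

The real symmetric tridiagonal matrix $h$ contains the detunings and the nearest-neighbor exchange couplings. The dipole shift $\beta$ is zero in all applications except that of Section III.E. The atoms start in their ground state $|G\rangle$.

### B. Single-photon solution

Let $h_{\rm eff}$ be $h$ with $-i\gamma/2$ added to its first diagonal entry. The wavefunction of a single $u$ photon is convolved with

$$K(t)=\delta(t)-\gamma\,\theta(t)\,[e^{-ih_{\rm eff}t}]_{11},\tag{4}$$

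where $\theta$ is the step function. Equivalently, its spectrum is multiplied by

$$r(\omega)=\frac{1+iX(\omega)}{1-iX(\omega)},\qquad X(\omega)=\frac\gamma2\,[(h-\omega)^{-1}]_{11}.\tag{5}$$

Atoms beyond a vanishing exchange coupling can be discarded. Every eigenvector of $h_{\rm eff}$ then has a nonzero first component, so it decays, and the chain always returns to $|G\rangle$. If the two chains are identical, a single $a$ photon is transmitted with amplitude $r(\omega)$, of modulus one, at every frequency.

Conversely, any function $X=\sum_{i=1}^NW_i/(\omega_i-\omega)$ with $W_i>0$ and distinct real $\omega_i$ comes from a chain. One takes $\gamma=2\sum_iW_i$, and for $h$ the recurrence matrix of the orthonormal polynomials with weights $2W_i/\gamma$ at the points $\omega_i$ [16]. If $X$ is odd, all the detunings vanish.

### C. A chain that acts as a delay line

A pure delay, $r=e^{i\omega\tau}$, corresponds to

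$$X=\tan\frac{\omega\tau}2=\frac4\tau\sum_{k\ge1}\frac{\omega}{p_k^2-\omega^2},\qquad p_k=\frac{(2k-1)\pi}\tau.\tag{6}$$

Keep the first $L\ge1$ terms. The remainder is $\omega\int d\mu(y)/(1-\omega^2y)$, where $\mu$ has mass $4/(\tau p_k^2)$ at $y=p_k^{-2}$ for each $k>L$. Its total mass is $|\mu|\le\tau/(\pi^2L)$.

Replace $\mu$ by its $Q$-point Gauss quadrature. This has weights $w_j>0$ and distinct nodes $0<y_j<p_{L+1}^{-2}$, and is exact for polynomials of degree below $2Q$ [16]. The result,

$$X(\omega)=\frac4\tau\sum_{k=1}^L\frac\omega{p_k^2-\omega^2}+\sum_{j=1}^Q\frac{w_j\,\omega}{1-\omega^2y_j},\tag{7}$$

is odd and has the form required above. It therefore defines a chain of $N=2L+2Q$ resonant atoms.

Let $|\omega|\le B\equiv\rho\,p_{L+1}$ with $\rho<1$, and expand $1/(1-\omega^2y)$ in powers of $\omega^2y\le\rho^2$. The two measures agree on the first $2Q$ terms, and each remainder lies between $0$ and $|\mu|\rho^{4Q}/(1-\rho^2)$. Also $|\omega||\mu|\le(2L+1)/(\pi L)<1$. Since $r=e^{2i\arctan X}$, we obtain

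$$|r(\omega)-e^{i\omega\tau}|\le\eta\equiv\frac{2\rho^{4Q}}{1-\rho^2}\qquad(|\omega|\le B).\tag{8}$$

For even $N\ge16$ we choose $Q=\lceil N^{2/3}\rceil$ and $\rho=1-N^{-1/3}$; for odd $N$ we leave one atom out. Then

$$B=\frac{\pi N}\tau\,[1-O(N^{-1/3})],\qquad\eta=O\big(N^{1/3}e^{-4N^{1/3}}\big),\tag{9}$$

and only $O(N^{2/3})$ poles of $X$ lie outside $[-B,B]$. We call this the *delay chain*. All its rates scale as $1/\tau$, so the Markov condition can be met at any $N$ by taking $\tau$ large enough.

## III. Many photons, two chains

### A. General solution

The two chains scatter independently, so it is enough to solve one. Write an $n$-photon state as

$$|\psi\rangle=\int_{s_1<\dots<s_n}d^ns\;\psi(s)\,\hat u^\dagger(s_1)\cdots\hat u^\dagger(s_n)|0\rangle .$$

Normal ordering of the field operators gives the standard representation [17]

$$S=\;:\!\langle G|\,\mathcal T\exp\Big\{-i\!\int\!dt\,\big[H_{\rm eff}+\sqrt\gamma\,(\sigma_1^+\hat u(t)+\hat u^\dagger(t)\sigma_1^-)\big]\Big\}|G\rangle\!:\,,\tag{10}$$

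with $H_{\rm eff}=H_A-i(\gamma/2)\sigma_1^+\sigma_1^-$. Each photon either passes directly or is absorbed. A sequence of $k$ absorptions and $k$ emissions carries the amplitude $(-\gamma)^k$ times a time-ordered correlation function of $\sigma_1^\pm$.

First let $\beta=0$. The Jordan–Wigner transformation makes $H_{\rm eff}$ quadratic in fermions, with matrix $h_{\rm eff}$. Moreover, $\sigma_1^-$ is itself a fermion operator, because no string precedes the first site. Wick's theorem therefore pairs each absorption with a later emission, and each pair contributes the second term of Eq. (4).

There is also a factor $-1$ for every two pairs whose time intervals *cross*, meaning that they overlap but neither contains the other. A photon that passes directly counts as an interval of zero length and crosses nothing. For output times $t_1<\dots<t_n$, the kernel of $S$ is thus the following sum over permutations:

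$$S(t;s)=\sum_P(-1)^{{\rm cr}(P)}\prod_{j=1}^nK(t_{P(j)}-s_j),\tag{11}$$

where ${\rm cr}(P)$ is the number of crossings.

Consider the pairs $i<j$ with $P(i)<P(j)$. There are $n(n-1)/2-{\rm inv}(P)$ of them, where ${\rm inv}(P)$ counts inversions. In a nonzero term, these are exactly the pairs of intervals that cross or are disjoint. The number of disjoint pairs is $d=\#\{(i,j):t_i<s_j\}$, which does not depend on $P$. The sum is therefore a determinant.

The dipole shift is easily restored. Between events the chain holds $m(t)=\#\{j:s_j<t\}-\#\{i:t_i<t\}$ excitations, and the $\beta$ term is just the number $\beta m(m-1)/2$. Hence, for all $n$, $N$, $h$ and $\beta$,

$$\boxed{S(t;s)=(-1)^{n(n-1)/2+d}\;e^{-i\beta\Theta}\,\det\big[K(t_i-s_j)\big]_{i,j=1}^n}\tag{12}$$

with $\Theta=\frac12\int m(m-1)\,dt$. Ties $t_i=s_j$ arising from the delta function are not counted in $d$.

As a check, take $N=1$ and two photons in the mode $f$. The crossing term adds $-\gamma^2e^{-\gamma(t_2-t_1)/2}\big[\int^{t_1}e^{-\gamma(t_1-s)/2}f(s)\,ds\big]^2$ to the product of the single-photon outputs. This is the single-atom entangled term found in Ref. [3].

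Now let $|\phi\rangle$ be the fermionic state obtained by replacing each $\hat u^\dagger(s_j)$ in $|\psi\rangle$ by a fermion creation operator $\hat\xi^\dagger(s_j)$. This is Girardeau's mapping [18], and it preserves scalar products. If $\psi$ is supported on negative times and $\psi'$ on positive times, then $d=0$. For $\beta=0$, Eq. (12) gives

$$\langle\psi'|S|\psi\rangle=(-1)^{n(n-1)/2}\,\langle\phi'|K^{\otimes n}|\phi\rangle,\tag{13}$$

where $K$ acts by convolution on each particle.

### B. The Kerr gate

Let $U$ be the ideal operation that delays the field by $\tau$ and multiplies the $n$-photon component by $(-1)^{n(n-1)/2}$. For an input supported in $[-\tau,0]$, Eq. (13) gives

$$\langle\psi|U^\dagger S|\psi\rangle=\langle\phi|v^{\otimes n}|\phi\rangle,\qquad v(\omega)=r(\omega)e^{-i\omega\tau}.\tag{14}$$

For the delay chain, $v$ is exponentially close to one on $[-B,B]$. The error thus comes from fermions outside this band. Such fermions are present even for a smooth pulse, because $\phi$ changes sign abruptly when two arrival times coincide.

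Let $|\Psi\rangle$ be any state of the two fields supported in $[-\tau,0]$. It may be multimode, entangled, or a superposition of photon numbers. In terms of the flux $\hat I=\hat a^\dagger\hat a+\hat b^\dagger\hat b$ and the frequency-mode operators, define

$$\Lambda=\sup_y\int\langle:\!\hat I(t)\hat I(t+y)\!:\rangle\,dt,\qquad D=\int\omega^2\langle\hat a^\dagger_\omega\hat a_\omega+\hat b^\dagger_\omega\hat b_\omega\rangle\,d\omega .$$

Part 1 of the Appendix shows that two delay chains satisfy

$$\big\|(S\otimes S-U\otimes U)\Psi\big\|^2\le\frac{32\Lambda}B+\frac{32D}{3B^2}+2\eta\langle n\rangle .\tag{15}$$

The left side is an upper bound on the infidelity.

Suppose all the photons share a normalized temporal mode $f$, supported in $[-\tau,0]$, with a square-integrable derivative $\dot f$ on the real line. Then $D=\langle n\rangle\|\dot f\|^2$ and $\Lambda\le\langle n(n-1)\rangle\kappa/\tau$, where

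$$\kappa=\tau\int|f|^4dt\ge1 .$$

For a given shape the error is therefore $O(\langle n^2\rangle/N)$, uniformly in the photon statistics. For example, a coherent pulse $|\alpha\rangle$ in the field $\hat u_+$ becomes the Yurke–Stoler cat state $(e^{-i\pi/4}|i\alpha\rangle+e^{i\pi/4}|{-i\alpha}\rangle)/\sqrt2$ [19]. This happens deterministically, with error $O((|\alpha|^4+|\alpha|^2)/N)$.

For a Fock state the leading error can be found exactly. Let $O_n$ be the overlap (14) for $n$ photons in the mode $f$. Part 3 of the Appendix shows that, at fixed $n$ and $f$,

$$O_n=1-\frac{2\kappa\,n(n-1)}{\pi^2N}+o(1/N).\tag{16}$$

### C. Running-wave configuration

Let $n_\pm$ be the photon numbers in the fields (2), and let $n=n_++n_-$. Apart from the delay, $U\otimes U=(-1)^{n(n-1)/2+n_+n_-}$.

For odd $n$, the product $n_+n_-$ is even. For even $n$, we have $(-1)^{n_+n_-}=(-1)^{n_-}$. This reverses the sign of $\hat u_-$, and so takes $\hat a^\dagger\to-i\hat b^\dagger$ and $\hat b^\dagger\to i\hat a^\dagger$. On states with $n_a$ right-moving and $n_b$ left-moving photons in the mode $f$, the ideal operation is therefore

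$$|n_a,n_b\rangle\to\begin{cases}(-1)^{(n-1)/2}\,|n_a,n_b\rangle,&n\text{ odd},\\[2pt](-1)^{n_a}\,|n_b,n_a\rangle,&n\text{ even}.\end{cases}\tag{17}$$

#### 1. Photons arriving from the same direction

For $n_b=0$, Eq. (17) says that an odd pulse is transmitted whole and an even pulse is reflected whole. In the standing-wave arrangement of Ref. [3], the same sign reversal sends even pulses to the opposite port of the beamsplitter. The discriminator of that paper is the case $N=1$, $n\le2$.

The photons are distributed binomially between the two chains, so the fidelity with the ideal output is

$$F_n=\Big|2^{-n}\sum_{j=0}^n\binom nj O_jO_{n-j}\Big|^2.\tag{18}$$

The binomial average of $j(j-1)+(n-j)(n-j-1)$ is $n(n-1)/2$. Equation (16) then gives

$$F_n=1-\frac{2\kappa\,n(n-1)}{\pi^2N}+o(1/N).\tag{19}$$

The probability that all $n$ photons leave in the correct direction is at least $F_n$. A flat-topped pulse with short edges has $\kappa$ arbitrarily close to one.

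#### 2. Photons arriving from opposite directions

For $n_a=n_b=1$, Eq. (17) is the conditional sign change $|1,1\rangle\to-|1,1\rangle$. In general, the state $|n_a,n_b\rangle$ has

$$\langle n_+(n_+-1)+n_-(n_--1)\rangle=\tfrac12n(n-1)+n_an_b .$$

Equation (19) therefore holds with $n(n-1)$ replaced by $n(n-1)+2n_an_b$.

### D. The best possible chain

Take any chain of at most $N$ atoms with $\beta=0$ and arbitrary $h$ and $\gamma$. Let the input mode $f$ vanish for $t>0$, and let the desired output mode $f_{\rm out}$ vanish for $t<0$. Both are otherwise arbitrary. Let $O_n$ now denote the amplitude between the corresponding $n$-photon Fock states.

For $s<0<t$, Eq. (4) reads

$$K(t-s)=-\gamma\sum_{j=1}^N[e^{-ih_{\rm eff}t}]_{1j}\,[e^{ih_{\rm eff}s}]_{j1}.$$

The block of $K$ that enters Eq. (13) thus has rank at most $N$. It is also a contraction, since $|r|=1$. Consequently

$$|O_n|\le\|\Pi'^{\otimes n}\phi'\|\,\|\Pi^{\otimes n}\phi\|,$$

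where $\Pi$ and $\Pi'$ are orthogonal projections of rank at most $N$.

The fermionic image of a Fock state cannot fit into $N$ modes, and the weight it must lose can be bounded independently of the pulse shape. Part 2 of the Appendix does this, with the result

$$|O_n|\le\Big[1+\frac{2n(n-1)}{\pi^2(N+1)}\Big]^{-1}\qquad\text{for all }n,N.\tag{20}$$

Insert this in Eq. (18), where the two chains may now be different. Since $j(j-1)+(n-j)(n-j-1)\ge n(n-2)/2$, we find

$$F_n\le\Big[1+\frac{n(n-2)}{\pi^2(N+1)}\Big]^{-2}\qquad(n\ge2).\tag{21}$$

Together with Eq. (15), this shows that $N\gg n^2$ is both necessary and sufficient for high fidelity in this class.

At fixed $n$, we may instead expand Eq. (20) before taking the binomial average. This gives

$$F_n\le1-\frac{2n(n-1)}{\pi^2N}+O(N^{-2}).$$

Equation (19) attains this bound as $\kappa\to1$, which proves Eq. (1).

### E. Dipole shifts and photon-number sorting

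Now let $\beta\ne0$. Long-range interactions are a familiar way to obtain uniform phase shifts [20], and Eq. (12) lets us treat them exactly. When all $s_j<0$ and all $t_i>0$, the phase separates into input and output parts:

$$\Theta=\Theta_{\rm in}+\Theta_{\rm out},\qquad\Theta_{\rm in}=-\sum_{i<j}\max(s_i,s_j),\qquad\Theta_{\rm out}=\sum_{i<j}\min(t_i,t_j).$$

Equation (14) therefore holds with $\psi$ replaced by $e^{-i\beta\Theta_{\rm in}}\psi$ on the right, and with $U$ replaced on the left by

$$U\exp\Big[-i\beta\sum_{i<j}\big(\tau-|s_i-s_j|\big)\Big].\tag{22}$$

The extra phase leaves $\Lambda$ unchanged. Since $|\partial\Theta_{\rm in}/\partial s_i|\le n-1$, it increases $\sqrt D$ by at most $|\beta|\sqrt n\,(n-1)$. For $|\beta|\tau\le\pi$, this adds $O(n^3/N^2)$ to the bound (15). The squared error thus remains $O(n^2/N)$, a bound that is trivial for $n>N$.

Next send the pulse through a second delay chain, with delay $2\tau$ and shift $-\beta$. The same estimate applies, with the ideal output of the first chain as input. The two exchange signs cancel, and so do the terms $|s_i-s_j|$. What remains is a delay $3\tau$ and the Kerr gate

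$$e^{i\chi n(n-1)/2},\qquad\chi=\beta\tau\in[-\pi,\pi].\tag{23}$$

Because the operations are unitary, their errors add in norm, and the squared error is again $O(n^2/N)$.

Place gates with angles $\chi$ and $-\chi$ in the two arms of a balanced Mach–Zehnder interferometer. If the arms hold $n_1$ and $n_2$ photons, the gates multiply the state by $e^{i\chi(n-1)(n_1-n_2)/2}$. With a fixed phase plate, the relative phase per photon becomes $\chi(n-n_0)$ for any chosen $n_0$.

Suppose $n\equiv n_0\pmod{2^j}$, and take $\chi=\pi/2^j$. The relative phase is then $0$ or $\pi$, so the whole pulse leaves by one port or the other according to the value of $n$ modulo $2^{j+1}$.

These interferometers can be joined in a binary tree, as in the angular-momentum sorter of Ref. [21]. A tree with $k$ levels sends an $n$-photon pulse to port $n\bmod2^k$ in its original shape. Adding norm errors along the ideal path gives an infidelity $O(k^2n^2/N)$. Each of the $2^k-1$ interferometers contains $4N$ atoms. All photon numbers below $M=2^k$ can therefore be sorted with error $\epsilon$ by $O(M^3\log^2M/\epsilon)$ undriven two-level atoms.

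## IV. Conclusions

Attaching a chain to each of the two atoms of Ref. [3] leads to a model whose scattering matrix is known in closed form for every photon number. It turns an imperfect discriminator between one and two photons into a passive mirror that separates odd from even photon numbers with arbitrarily small error. The same chains produce cat states and, with a dipole shift, arbitrary Kerr phases and full photon-number sorting.

These results assume a lossless, Markovian system with engineered couplings. Section III.E also requires the same dipole shift for every pair of atoms in a chain, and shifts of both signs. The converse applies to chains with $\beta=0$ and to input and output pulses that do not overlap in time. Whether overlapping pulses or other atomic networks can improve on the $n^2/N$ law remains open.

## Appendix: Details of some of the calculations

### 1. Bound for an arbitrary input

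Both $S\otimes S$ and $U\otimes U$ conserve $n_+$ and $n_-$. We may therefore apply Eq. (14) in each sector, with one species of fermion for each chain, and sum over sectors.

Let $\omega_i$ now denote the fermion frequencies, and let $n_>$ count those outside $[-B,B]$. Since $|1-\prod_iv(\omega_i)|\le\eta n+2n_>$,

$$\|(S\otimes S-U\otimes U)\Psi\|^2\le2\eta\langle n\rangle+4\langle n_>\rangle.\tag{A1}$$

The expression $B\int_0^{2/B}(1-\cos\omega y)\,dy$ is nonnegative, and is at least one for $|\omega|>B$. Hence

$$\langle n_>\rangle\le\frac B2\int_0^{2/B}dy\sum_i\|T_i\phi-\phi\|^2,\tag{A2}$$

where $T_i$ shifts the $i$th time by $y$.

Write $\phi=\varsigma\psi$. Here $\psi$ is the normalized symmetric wavefunction, and $\varsigma=\prod{\rm sgn}(s_j-s_i)$ runs over pairs $i<j$ in the same field. Then

$$T_i\phi-\phi=(T_i\varsigma)(T_i\psi-\psi)+(T_i\varsigma-\varsigma)\psi.$$

The squared norms of the first terms sum to at most $Dy^2$. The second term vanishes unless another photon lies between $s_i$ and $s_i+y$, so these squared norms sum to at most $4\Lambda y$.

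The sum in Eq. (A2) is therefore at most $2Dy^2+8\Lambda y$, which gives $\langle n_>\rangle\le8D/(3B^2)+8\Lambda/B$. With Eq. (A1), this proves Eq. (15).

### 2. Pair representation and the rank bound

Define

$$A(s,s')={\rm sgn}(s'-s)f(s)f(s'),\qquad\hat A=\int_{s<s'}A(s,s')\,\hat\xi^\dagger(s)\hat\xi^\dagger(s')\,ds\,ds',$$

and write $\hat\xi^\dagger[f]=\int f\hat\xi^\dagger ds$. For $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, the fermionic image of the Fock state is

$$|\phi_n\rangle=\sqrt{n!}\;\big(\hat\xi^\dagger[f]\big)^\varepsilon\,\frac{\hat A^m}{m!}|0\rangle.\tag{A3}$$

This is de Bruijn's identity [22]. It follows by induction. Inserting a pair into an ordered product of $2m-2$ operators gives the factor $\sum_{i<j\le2m}(-1)^{j-i-1}=m$, and inserting a single operator into $2m$ gives $\sum_{i\le2m+1}(-1)^{i-1}=1$.

Any square-integrable antisymmetric kernel has a canonical form $\hat A=\sum_k\lambda_k\hat\xi^\dagger[f_k]\hat\xi^\dagger[f_k']$. The modes are orthonormal, and the $\lambda_k$ are the singular values, each of which occurs twice. It follows that

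$$\big\|\hat A^m|0\rangle/m!\big\|^2=e_m(\lambda_1^2,\lambda_2^2,\dots),$$

where $e_m$ is the elementary symmetric function.

The change of variable $x(s)=\int_{-\infty}^s|f|^2$ identifies $A$ isometrically with the kernel ${\rm sgn}(x'-x)$ on $[0,1]$, whatever the pulse shape. A projection $\Pi^{\otimes n}$ replaces $f$ by $\Pi f$ and $A$ by $\Pi A\Pi^T$ in Eq. (A3).

*Even $n$.* The eigenfunctions of the sign kernel are $e^{\pm i\pi(2k-1)x}$, so $\lambda_k=2/[\pi(2k-1)]$. Projection cannot increase any singular value, and it leaves at most $k_0=\lfloor N/2\rfloor$ nonzero pairs.

*Odd $n$.* If $\Pi f=0$, the projected state vanishes. Otherwise, let $\Pi_1$ be $\Pi$ with the direction of $\Pi f$ removed. Then $\Pi_1f=0$, and $\Pi_1$ has rank at most $N-1$. Because $(\hat\xi^\dagger[\Pi f])^2=0$, we may replace $\Pi A\Pi^T$ by $\Pi_1A\Pi_1^T$. Only the compression of the sign kernel to functions of zero mean then matters. Its eigenfunctions are $e^{\pm2\pi ikx}$, so $\lambda_k=1/(\pi k)$, and at most $k_0=\lfloor(N-1)/2\rfloor$ pairs survive. The remaining factor $\|\Pi f\|^2$ is at most one.

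Let $e_m$ refer to the full sequence $\lambda_k^2$, and $e_m^0$ to its first $k_0$ members. The product $\prod_k(1+z\lambda_k^2)$ equals $\cosh\sqrt z$ in the even case and $\sinh\sqrt z/\sqrt z$ in the odd case. For $n\ge2$ this gives $e_m=1/n!$ and $e_{m-1}=1/(n-2)!$. In both cases, therefore,

$$\|\Pi^{\otimes n}\phi_n\|^2\le e_m^0/e_m.\tag{A4}$$

If $e_m^0=0$, there is nothing more to prove. Otherwise, use $e_m\ge e_m^0+R\,e_{m-1}^0$, where $R=\sum_{k>k_0}\lambda_k^2$. Comparison with an integral gives $R\ge2/[\pi^2(N+1)]$ in both cases.

Newton's inequality $e_{m-1}^2\ge e_me_{m-2}$ implies that $e_m/e_{m-1}$ cannot decrease when a positive variable is added. Hence $e_{m-1}^0/e_m^0\ge e_{m-1}/e_m=n(n-1)$, and the right side of Eq. (A4) is at most $[1+n(n-1)R]^{-1}$. Applying this to both the input and the output gives Eq. (20), which is trivial for $n\le1$.

### 3. Leading error of the delay chain

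Fix $\tau$ and $f$, and let $N\to\infty$.

*Two photons.* Here $O_2=\iint v(\omega_1)v(\omega_2)|\tilde A|^2d\omega_1d\omega_2$, where $\tilde A$ is the unitary Fourier transform of $A$. Use the variables $\Omega=\omega_1+\omega_2$ and $\nu=(\omega_2-\omega_1)/2$, which are conjugate to $\bar s=(s+s')/2$ and $y=s'-s$.

The derivative $\partial_{\bar s}A$ is square integrable, and $\partial_yA$ equals $2\delta(y)f(\bar s)^2$ plus a square-integrable function. Therefore

$$\Omega\tilde A\in L^2,\qquad\nu\tilde A-\frac i\pi\,C(\Omega)\in L^2,\qquad C(\Omega)=\int f(s)^2e^{i\Omega s}ds.\tag{A5}$$

The resulting $1/\nu^2$ spectrum is the fermionic counterpart of the contact tails of one-dimensional gases [23].

Let $\mathcal B$ be the region $|\nu|+|\Omega|/2>B$, in which at least one frequency is out of band. Its complement contributes at most $2\eta$ to $1-O_2$. By Eq. (A5), the part of $\mathcal B$ with $|\Omega|\ge B$ has weight $O(B^{-2})$. On the rest of $\mathcal B$, the function $\tilde A$ differs from $iC/(\pi\nu)$ by $O(1/B)$ in norm. Thus $\mathcal B$ has weight $O(1/N)$, and

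$$1-O_2=\int_{|\Omega|<B}d\Omega\,\frac{|C|^2}{\pi^2}\int_{|\nu|>B-|\Omega|/2}\frac{d\nu}{\nu^2}\,\big[1-e^{-i\Omega\tau}Y\big]+o(1/N),\tag{A6}$$

where $Y=r(\Omega/2+\nu)\,r(\Omega/2-\nu)$.

We may replace $Y$ by one. To see this, write $r=e^{i\vartheta}$, where $\vartheta$ is odd, increasing, and gains $2\pi$ for each pole of $X$. Then

$$|Y-1|\le\vartheta(|\nu|+|\Omega|/2)-\vartheta(|\nu|-|\Omega|/2).$$

At fixed $\Omega$, only $O(N^{2/3})$ poles lie above $B-|\Omega|$, so

$$B\int_{|\nu|>B-|\Omega|/2}\frac{|Y-1|}{\nu^2}\,d\nu\le\frac{8|\Omega|}B\,\big[\vartheta(\infty)-\vartheta(B-|\Omega|)\big]\to0 .$$

The left side never exceeds $8$ for $|\Omega|<B$. Dominated convergence in Eq. (A6) now gives

$$1-O_2=\frac2{\pi^2B}\int|C|^2\,(1-e^{-i\Omega\tau})\,d\Omega+o(1/N)=\frac{4\kappa}{\pi^2N}+o(1/N).\tag{A7}$$

The oscillating term integrates to zero because $f^2$ does not overlap its translate by $\tau$. The other term uses $\int|C|^2d\Omega=2\pi\kappa/\tau$ and Eq. (9).

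*Any fixed $n\ge2$.* In Eq. (A3), the operator $v^{\otimes n}$ replaces $f$ by $vf$ and $A$ by $A+E$, where $E=(v\otimes v-1)A$. Since $\dot f\in L^2$, we have $\|vf-f\|=o(1/N)$, so the first replacement is negligible. This also settles the case $n=1$.

The kernel $E$ has norm $O(N^{-1/2})$ and, up to an error $2\eta$, has its spectrum in $\mathcal B$. Expand $O_n$ in powers of $E$.

- Terms of third and higher order are $O(N^{-3/2})$.
- The second-order term is the scalar product of $E\otimes E$ with a fixed square-integrable function. The norm of that function on $\mathcal B\times\mathcal B$ tends to zero, so this term is $o(1/N)$.
- The first-order term is $\sqrt{n(n-1)}\,\langle\phi_n|\hat E|\phi_{n-2}\rangle$, where $\hat E$ is built from $E$ as $\hat A$ is from $A$.

In the first-order term, each of the other $n-2$ photons contributes a minus sign when it lies between the two times $s$ and $s'$ of the inserted pair. The term therefore equals

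$$\binom n2\langle W,E\rangle,\qquad W=A\,\big(1-2|x(s)-x(s')|\big)^{n-2}.$$

The difference $W-A$ is $f(s)f(s')$ times a bounded Lipschitz function. It has square-integrable first derivatives, so its norm on $\mathcal B$ is $O(1/N)$. Hence

$$\langle W,E\rangle=\langle A,E\rangle+O(N^{-3/2})=O_2-1+O(N^{-3/2}).$$

We conclude that $O_n=1-\binom n2(1-O_2)+o(1/N)$. With Eq. (A7), this is Eq. (16).
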